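# A short proof of the finite generation criterion for outer automorphism groups of Leary–Minasyan groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrew, Hughes and Valiunas determined which commensurating HNN extensions of $\mathbb Z^m$ have finitely generated outer automorphism group. We give a short proof of their theorem, in both the metabelian and the non-metabelian case. A bound on denominators replaces their analysis of a deformation space of trees, and a commutator identity in a graded ring replaces their matrix eliminations.

## 1. Introduction

Let $H=\mathbb Z^m\subset V=\mathbb Q^m$, let $A\in\mathrm{GL}(V)$, and let $L\le H$ be a subgroup of finite index with $AL\le H$. The *Leary–Minasyan group* [LM] with these data is the HNN extension

$$G=\mathrm{LM}(A,L)=\langle H,t\mid txt^{-1}=Ax\ \text{ for } x\in L\rangle .$$

An integer $d\ge1$ is a *$\lambda$-Jordan gap* of $A$ if $A$ has a Jordan block with eigenvalue $\lambda$ of size $d+1$, but none of size $d$. The matrix $A$ is *essentially Jordan gap free* if $\lambda$-Jordan gaps occur only when $\lambda$ is an algebraic unit.

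**Theorem** (Andrew–Hughes–Valiunas [AHV]). *Let $G=\mathrm{LM}(A,L)$.*

**(A)** *If $G$ is not metabelian, then $\mathrm{Out}(G)$ is finitely generated if and only if neither of $L$ and $AL$ properly contains the other.*

**(B)** *If $G$ is metabelian, then $\mathrm{Out}(G)$ is finitely generated if and only if $A$ is essentially Jordan gap free.*

### Previous proofs

For $m=1$ these are the Baumslag–Solitar groups, and the result goes back to [Co, CL, GHMR]. In the cases where $\mathrm{Out}(G)$ is not finitely generated, Collins and Levin [CL] computed a presentation of $\mathrm{Aut}(G)$. Clay [Cl] later gave a proof using deformation spaces.

For general $m$, the only proof I know of is that of [AHV]. For (A), it uses Levitt's rigidity theorem [Le] in one direction. In the other direction it classifies the reduced trees in a deformation space, retracts that space equivariantly onto a tree, and computes the stabilisers. For (B), it reduces to a centraliser, describes this by Galois descent, and finds generators by several rounds of matrix elimination.

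### What is new

The contribution of this paper is a simpler proof of the whole theorem.

1. **Failure of finite generation in (A).** The affine representation of $G$ induces a homomorphism from a suitable group of automorphisms to $\mathbb Q^m\rtimes\mathrm{GL}_m(\mathbb Z)$. Its image has unbounded denominators, so it is not finitely generated (§3.2). This replaces all of [AHV, §3], and requires no description of the full automorphism group.
2. **Finite generation in (A).** The rigidity that is needed has a three-step direct proof (§3.3). Deformation spaces are not used anywhere.
3. **Centralisers.** One lemma about a graded ring gives finite generation of the centralisers in both (A) and (B) (§5.2). The converse in (B) follows by evaluating a determinant on explicit Laurent polynomials in $A$, with no description of the centraliser (§5.1).

Several ingredients come from earlier work, and all of them are proved here. The affine representation and the twists of §3.2 appear in [AHV], the twists going back to [CL] in rank one. Also from [AHV] are the reduction to a centraliser, the change of lattice, the determinant attached to a gap, and the idea of passing to a Jordan block one size smaller. Lemma 2 is known (see [Va]). Lemma 3 is a special case of [Le], and its folding argument is modelled on [Gu, Le]. The grading in §5.2 is the usual one by $\mathfrak{sl}_2$-weights.

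The additional results of [AHV], such as the amalgam decomposition of $\mathrm{Out}(G)$, are neither used nor reproved.

### Quoted results

Besides elementary algebra and basic Bass–Serre theory [Se], we use two classical theorems.

**(I)** If $\mathcal O$ is the ring of integers of a number field and $0\ne\mu\in\mathcal O$, then $\mathrm{GL}_n(\mathcal O[1/\mu])$ is finitely generated for every $n$ ([OM]; see also [PR, Theorem 5.11]).

**(II)** The automorphism group of a polycyclic group is finitely generated [Au].

We use (II) only when $L=AL=H$. The proof in [AHV] also uses (I), and also quotes the polycyclic case, from the stronger theorem of Baues and Grunewald [BG].

## 2. Notation

We abbreviate "finitely generated" to f.g. Since $G$ is f.g., $\mathrm{Out}(G)$ is f.g. if and only if $\mathrm{Aut}(G)$ is. Replacing $t$ by $t^{-1}$ replaces $(A,L)$ by $(A^{-1},AL)$. This changes neither $G$ nor the conditions in the theorem.

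Let $\chi\colon G\to\mathbb Z$ be the exponent sum of $t$. Let $\widehat G=V\rtimes\langle t\rangle$, where $t$ has infinite order and acts on $V$ as $A$. Let $\Phi\colon G\to\widehat G$ be the homomorphism that is the identity on $H$ and sends $t$ to $t$.

For $b\in V$ and $M\in\mathrm{GL}(V)$ commuting with $A$, there is an automorphism $\alpha_{b,M}$ of $\widehat G$ given by $x\mapsto Mx$ for $x\in V$ and $t\mapsto bt$. These automorphisms satisfy

$$\alpha_{b,M}\,\alpha_{b',M'}=\alpha_{b+Mb',\,MM'}.\tag{1}$$

For a subgroup $K\le V$, put

$$C(K)=\{M\in\mathrm{GL}(V): MA=AM,\ MK=K\}.$$

The following proposition is proved in §5, independently of §§3–4.

**Proposition 1.**

(a) *The group $C(H)$ is f.g., and $C(H)\cap C(L)$ has finite index in it.*

(b) *Suppose that $A$ has integer entries, and let $K=\bigcup_{n\ge0}A^{-n}H$. Then $C(K)$ is f.g. if and only if $A$ is essentially Jordan gap free.*

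If $L=H$, every element of $G$ has the form $t^{-i}xt^j$ with $x\in H$ and $i,j\ge0$. Hence $\Phi$ is injective, and it identifies $G$ with the metabelian group $K\rtimes\langle t\rangle$, with $K$ as in (b). The case $AL=H$ is symmetric.

If $L\ne H\ne AL$, choose $h\in H\setminus(L\cup AL)$. By Britton's lemma, $t$ and $hth^{-1}$ generate a free group of rank two. So case (A) of the theorem is exactly the case $L\ne H\ne AL$.

## 3. Proof of (A)

Assume $L\ne H\ne AL$. Let $T$ be the Bass–Serre tree, with base vertex $v$ whose stabiliser is $H$. The group $G$ acts without inversions, and is transitive on vertices and on unoriented edges.

The neighbours of $v$ are the vertices $ht^{\pm1}v$ with $h\in H$. There are $[H:L]+[H:AL]\ge4$ of them, and each edge at $v$ has stabiliser $L$ or $AL$. In particular, $H$ fixes no vertex other than $v$, so $H$ is its own normaliser. Since $T$ is locally finite, $H$ is commensurable with all its conjugates.

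### 3.1. An affine representation of the automorphisms

**Lemma 2.** *Every $\varphi\in\mathrm{Aut}(G)$ maps $H$ onto a conjugate of $H$.*

*Proof.* The group $\varphi(H)$ is abelian and commensurable with its conjugates. Suppose it contains a hyperbolic element $g$. For every $x\in G$, some positive power of $xgx^{-1}$ lies in $\varphi(H)$. This power commutes with $g$, so it has the same axis as $g$. Thus $G$ preserves the axis of $g$. This is impossible, since $G$ is transitive on edges and $T$ is not a line.

So $\varphi(H)$ is generated by finitely many commuting elliptic elements, and therefore fixes a vertex. After composing $\varphi$ with an inner automorphism, we have $\varphi(H)\le H$, that is, $H\le\varphi^{-1}(H)$. By the same argument $\varphi^{-1}(H)$ fixes a vertex, which can only be $v$. Hence $\varphi^{-1}(H)=H$. ∎

The kernel of $\chi$ is the normal closure of $H$, so it is characteristic by Lemma 2. Thus $\chi\varphi=\pm\chi$ for every automorphism $\varphi$. Put

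$$\mathcal A=\{\varphi\in\mathrm{Aut}(G):\varphi(H)=H,\ \chi\varphi=\chi\}.$$

The image of $\mathcal A\to\mathrm{Out}(G)$ has index at most two. Its kernel consists of the conjugations by elements of $H$, so is f.g. Therefore **$\mathrm{Out}(G)$ is f.g. if and only if $\mathcal A$ is.**

For $\varphi\in\mathcal A$, define $M_\varphi\in\mathrm{GL}_m(\mathbb Z)$ and $b_\varphi\in V$ by

$$M_\varphi=\varphi|_H,\qquad \Phi(\varphi(t))=b_\varphi t.$$

Applying $\Phi\varphi$ to the relation $txt^{-1}=Ax$ gives $AM_\varphi x=M_\varphi Ax$ for $x\in L$. So $M_\varphi\in C(H)$. Moreover $\Phi\varphi=\alpha_{b_\varphi,M_\varphi}\Phi$, because the two sides agree on $H$ and on $t$. By (1), we obtain a homomorphism

$$\rho\colon\mathcal A\to V\rtimes C(H),\qquad \rho(\varphi)=(b_\varphi,M_\varphi).$$

### 3.2. Proper containment

Suppose that one of $L$ and $AL$ properly contains the other. By symmetry we may assume $AL\subsetneq L$. The subgroups $t^{-n}Lt^n$ of $G$ then increase with $n$. Their union $B$ is abelian, contains $L$, and is normalised by $t$.

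For $k\in B$, the elements $kt$ and $t$ act in the same way on $B$ by conjugation. Hence

$$\tau_k|_H=\mathrm{id},\qquad \tau_k(t)=kt$$

defines an endomorphism of $G$, and this endomorphism fixes $B$ pointwise. It follows that $\tau_{k^{-1}}$ is inverse to $\tau_k$. So $\tau_k\in\mathcal A$, and $b_{\tau_k}=\Phi(k)$. Thus every vector in $\Phi(B)=\bigcup_{n\ge0}A^{-n}L$ occurs as some $b_\varphi$.

Suppose $\mathcal A$ were f.g. Let $N$ be a common denominator of the vectors $b_\varphi$ for $\varphi$ in a finite generating set. Then $\rho(\mathcal A)$ lies in the subgroup $(\frac1NH)\rtimes C(H)$. So the f.g. abelian group $\frac1NH$ contains the infinite chain

$$L\subsetneq A^{-1}L\subsetneq A^{-2}L\subsetneq\cdots,$$

which is impossible. Hence $\mathrm{Out}(G)$ is not f.g.

### 3.3. No proper containment

Now suppose that neither of $L$ and $AL$ properly contains the other. Equivalently,

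$$G_e\le G_{e'}\ \Longrightarrow\ G_e=G_{e'}\qquad\text{for edges $e,e'$ with a common vertex.}\tag{2}$$

**Lemma 3.** *Every $\varphi\in\mathcal A$ satisfies $\varphi(t)\in HtH$.*

*Proof.* The formula $f(gv)=\varphi(g)v$ defines a bijection of the vertex set of $T$, with $f(gu)=\varphi(g)f(u)$ for every vertex $u$. For an edge $e=[u,w]$, let $\sigma(e)$ be the segment $[f(u),f(w)]$. Its pointwise stabiliser is $\varphi(G_e)$. Since there is one orbit of edges, all these segments have the same length $\ell\ge1$. We show that $\ell=1$.

*Step 1: every edge of $\sigma(e)$ has stabiliser $\varphi(G_e)$.* Choose an endpoint $u$ of $e$ with $[G_u:G_e]=\min\{[H:L],[H:AL]\}$. Then $\varphi(G_e)$ has this index in $G_{f(u)}$. The stabiliser of the edge of $\sigma(e)$ at $f(u)$ contains $\varphi(G_e)$ and has at least this index, so it equals $\varphi(G_e)$. Now apply (2) successively along $\sigma(e)$.

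*Step 2: if distinct edges $e,e'$ share a vertex $u$, then $\sigma(e)\cap\sigma(e')$ has length less than $\ell/2$.* Otherwise the two segments have the same midpoint. Choose $g\in G$ with $ge=e'$ as unoriented edges. Then $\varphi(g)$ fixes this midpoint. As there are no inversions, $\varphi(g)$ fixes some vertex $f(z)$, and so $g$ fixes $z$.

The vertex $gu$ is an endpoint of $e'$ at the same distance from $z$ as $u$, so $gu=u$. Thus $\varphi(g)$ fixes both $f(u)$ and the midpoint of $\sigma(e)$, and hence fixes an edge of $\sigma(e)$. By Step 1, $g\in G_e$, contradicting $e\ne e'$.

*Step 3: $\ell=1$.* Let $u_0,\dots,u_n$ be the vertices of a geodesic, with $n\ge1$. Consecutive segments $[f(u_{i-1}),f(u_i)]$ and $[f(u_i),f(u_{i+1})]$ overlap in a length $c_i<\ell/2$. Removing the overlaps leaves a piece of positive length from each segment, and these pieces join up without backtracking. So

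$$\operatorname{dist}(f(u_0),f(u_n))=n\ell-2\sum_{i=1}^{n-1}c_i\ \ge\ \ell .$$

As $f$ is onto, any two distinct vertices of $T$ are at distance at least $\ell$. Hence $\ell=1$.

Therefore $\varphi(t)v=f(tv)$ is adjacent to $v$, which means that $\varphi(t)\in Ht^{\pm1}H$. The sign is $+$ because $\chi\varphi=\chi$. ∎

Consider the homomorphism $\mathcal A\to C(H)$, $\varphi\mapsto M_\varphi$. Every $M\in C(H)\cap C(L)$ extends to an automorphism of $G$ fixing $t$. By Proposition 1(a), the image therefore has finite index in $C(H)$ and is f.g.

By Lemma 3, the kernel consists of the automorphisms that fix $H$ pointwise and send $t$ to $hth'$ for some $h,h'\in H$. It is a quotient of $H\times H$, so it is also f.g. Hence $\mathcal A$ is f.g., and (A) is proved. ∎

## 4. Proof of (B)

By symmetry we may assume $L=H$. Then $A$ has integer entries and $G=K\rtimes\langle t\rangle$, where $K=\bigcup_{n\ge0}A^{-n}H$.

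If $|\det A|=1$, then every eigenvalue of $A$ is an algebraic unit. Also $G=H\rtimes\langle t\rangle$ is polycyclic, so $\mathrm{Out}(G)$ is f.g. by (II). Thus (B) holds in this case.

Suppose $|\det A|>1$. An element $xt^n$ with $x\in K$ centralises $[G,G]=(A-I)K$ if and only if $(A^n-I)(A-I)=0$. For $n\ne0$ this would make every eigenvalue a root of unity, which is impossible. So $K$ is the centraliser of $[G,G]$, and is characteristic.

An automorphism of $G$ therefore acts on $K$ by some $M\in\mathrm{GL}(V)$ and sends $t$ to $bt^{\varepsilon}$, with $b\in K$ and $\varepsilon=\pm1$. Then $MAM^{-1}=A^\varepsilon$, and taking determinants gives $\varepsilon=1$. So the automorphisms of $G$ are exactly the restrictions of the $\alpha_{b,M}$ with $b\in K$ and $M\in C(K)$. By (1),

$$\mathrm{Aut}(G)\cong K\rtimes C(K).$$

Since $A\in C(K)$, this group is generated by $H$ and $C(K)$. Hence it is f.g. if and only if $C(K)$ is, and Proposition 1(b) gives (B). ∎

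## 5. Proof of Proposition 1

### 5.1. A gap obstructs finite generation

We first prove "only if" in (b). Suppose that $C(K)$ is f.g. and that $d$ is a $\lambda$-Jordan gap. Let $X$ act on $\mathbb C^m$ as $A-\lambda I$, and put

$$W=X^{d-1}\mathbb C^m/X^{d+1}\mathbb C^m .$$

Each $\lambda$-block of size greater than $d$ contributes a copy of $\mathbb C[X]/(X^2)$ to $W$. There are no $\lambda$-blocks of size $d$, and all remaining blocks contribute zero. So $W$ is a free $\mathbb C[X]/(X^2)$-module of some rank $r\ge1$, on which $C(K)$ acts by module automorphisms.

For $M\in C(K)$, write the determinant of $M$ on this module as $a(1+\delta(M)X)$, with $a\in\mathbb C^\times$ and $\delta(M)\in\mathbb C$. This defines a homomorphism $\delta\colon C(K)\to(\mathbb C,+)$.

Let $q$ be the product of the distinct monic irreducible factors over $\mathbb Q$ of the characteristic polynomial of $A$. Then $q$ has integer coefficients, $q(A)$ is nilpotent, and $q(\lambda)=0\ne q'(\lambda)$. For $n\ge0$, the matrix

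$$M_n=I+A^{-n}q(A)$$

is a unit of the ring $\mathbb Z[A,A^{-1}]$, so it lies in $C(K)$. It acts on $W$ as the scalar $1+\lambda^{-n}q'(\lambda)X$. Hence $\delta(M_n)=rq'(\lambda)\lambda^{-n}$.

The f.g. abelian group $\delta(C(K))$ thus contains $rq'(\lambda)\,\mathbb Z[\lambda^{-1}]$. So $\mathbb Z[\lambda^{-1}]$ is f.g. as an additive group, and $\lambda^{-1}$ is an algebraic integer. Since $A$ has integer entries, $\lambda$ is also an algebraic integer. Hence $\lambda$ is a unit, as required.

### 5.2. A graded ring

**Lemma 4.** *Let $R=\mathcal O[1/\mu]$ be as in* (I), *and let*

$$P=\bigoplus_{i=1}^s\bigl(R[X]/(X^{d_i})\bigr)e_i,\qquad d_i\ge1.$$

*Suppose that either $R=\mathcal O$, or for every $i$ with $d_i>1$ there is a $j$ with $d_j=d_i-1$. Then $\mathrm{Aut}_{R[X]}(P)$ is f.g.*

*Proof.* Let $x_{ij}^{(a)}$ send $e_j$ to $X^ae_i$ and the other generators to $0$. The ring $E=\mathrm{End}_{R[X]}(P)$ has an $R$-basis consisting of the $x_{ij}^{(a)}$ with $\max(0,d_i-d_j)\le a<d_i$.

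Grade $P$ by giving $X^ce_i$ degree $2c-d_i$. Then $x_{ij}^{(a)}$ is homogeneous of degree

$$a+(a+d_j-d_i)\ge0,$$

with equality exactly when $a=0$ and $d_i=d_j$. So $E=E_0\oplus E_1\oplus\cdots$ is a graded ring with finitely many non-zero terms, and $E_0$ is a finite product of full matrix rings over $R$. By (I), $E_0^\times$ is f.g.

For $k\ge1$ put $U_k=1+E_{\ge k}$. These are subgroups of $E^\times$, trivial for large $k$, and

$$E^\times=U_1\rtimes E_0^\times,\qquad U_k/U_{k+1}\cong(E_k,+).$$

Let $\Gamma$ be the group generated by $E_0^\times$ and the elements $1+\omega x$, where $\omega$ runs over a $\mathbb Z$-basis of $\mathcal O$ and $x$ runs over the basis elements of positive degree. Then $\Gamma$ is f.g. Let $\Gamma_k\le E_k$ be the image of $\Gamma\cap U_k$. It suffices to prove that $\Gamma_k=E_k$ for all $k\ge1$. Indeed, descending induction then gives $U_k\le\Gamma$ for all $k\ge1$, and so $\Gamma=E^\times$.

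By construction, $\mathcal Ox\subseteq\Gamma_k$ for every basis element $x$ of degree $k$. This finishes the proof if $R=\mathcal O$, so assume the second hypothesis.

*Off-diagonal elements.* Let $x=x_{ij}^{(a)}$ have degree $k\ge1$, with $i\ne j$. The group $\Gamma_k$ is invariant under conjugation by $E_0^\times$. Conjugation by the map that multiplies $e_i$ by $\mu^{-1}$ and fixes the other generators sends $x$ to $\mu^{-1}x$. Hence $Rx\subseteq\Gamma_k$.

*Diagonal elements.* If $y\in\Gamma_k$ and $z\in\Gamma_l$, then $yz-zy\in\Gamma_{k+l}$. To see this, lift $y,z$ to $u\in\Gamma\cap U_k$ and $w\in\Gamma\cap U_l$, and use

$$uwu^{-1}w^{-1}=1+(uw-wu)u^{-1}w^{-1}.$$

Now let $1\le a<d_i$ and $r\in R$, and choose $j$ with $d_j=d_i-1$. The elements $y=r\,x_{ij}^{(a)}$ and $z=x_{ji}^{(0)}$ are off-diagonal, of degrees $2a-1$ and $1$. Therefore

$$yz-zy=r\,x_{ii}^{(a)}-r\,x_{jj}^{(a)}\in\Gamma_{2a},$$

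where $x_{jj}^{(a)}=0$ if $d_j=a$. Induction on $d_i$, starting from $d_i=a+1$, gives $r\,x_{ii}^{(a)}\in\Gamma_{2a}$. Thus $\Gamma_k=E_k$ for all $k\ge1$. ∎

### 5.3. Changing the lattice

For subgroups $K,K'\le V$, write $K\sim K'$ if $NK\subseteq K'$ and $NK'\subseteq K$ for some integer $N\ge1$.

**Lemma 5.** *If $K\sim K'$, then $C(K)\cap C(K')$ has finite index in both $C(K)$ and $C(K')$. In particular, $C(K)$ is f.g. if and only if $C(K')$ is.*

*Proof.* Every f.g. subgroup of $V$ is generated by $m$ elements. So every f.g. subgroup of $K/N^2K$ has order at most $N^{2m}$, and hence $K/N^2K$ is finite. The group $C(K)$ permutes the finitely many subgroups between $N^2K$ and $K$. One of these is $NK'$, and its stabiliser is $C(K)\cap C(K')$. The same argument applies with $K$ and $K'$ exchanged. ∎

We now finish the proof of Proposition 1. Regard $V$ as a $\mathbb Q[Y]$-module, with $Y$ acting as $A$. It is a direct sum of modules $\mathbb Q[Y]/(p^d)$ with $p$ monic and irreducible. For each $p$ that occurs, choose one root $\lambda$, and let $F_\lambda=\mathbb Q(\lambda)$, with ring of integers $\mathcal O_\lambda$.

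The substitution $Y\mapsto\lambda+X$ gives a ring isomorphism

$$\mathbb Q[Y]/(p^d)\cong F_\lambda[X]/(X^d).$$

Indeed, a rational polynomial vanishes to order at least $d$ at $\lambda$ exactly when $p^d$ divides it, and the two rings have the same dimension over $\mathbb Q$. We may therefore write

$$V=\bigoplus_\lambda V_\lambda,\qquad V_\lambda=\bigoplus_iF_\lambda[X]/(X^{d_{\lambda,i}}).$$

Here $A$ acts on $V_\lambda$ as $\lambda+X$, and the $d_{\lambda,i}$ are the sizes of the $\lambda$-Jordan blocks. A linear map commuting with $A$ preserves each primary component $V_\lambda$. By the ring isomorphism above, the centraliser of $A$ in $\mathrm{GL}(V)$ is thus $\prod_\lambda\mathrm{Aut}_{F_\lambda[X]}(V_\lambda)$.

Given rings $\mathcal O_\lambda\subseteq R_\lambda\subseteq F_\lambda$, put $P_\lambda=\bigoplus_iR_\lambda[X]/(X^{d_{\lambda,i}})$. Since $P_\lambda$ spans $V_\lambda$ over $\mathbb Q$, we obtain

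$$C\Bigl(\bigoplus_\lambda P_\lambda\Bigr)=\prod_\lambda\mathrm{Aut}_{R_\lambda[X]}(P_\lambda).\tag{3}$$

*Proof of* (a). Take $R_\lambda=\mathcal O_\lambda$. Then $H'=\bigoplus_\lambda P_\lambda$ is a f.g. subgroup spanning $V$, so $H'\sim H\sim L$. By (3) and Lemma 4, $C(H')$ is f.g. Both assertions now follow from Lemma 5.

*Proof of "if" in* (b). Each $\lambda$ is now an algebraic integer, so $AH'\subseteq H'$. Put $K'=\bigcup_{n\ge0}A^{-n}H'$. Since $H'\sim H$, we have $K'\sim K$.

As $X$ is nilpotent, inverting $\lambda+X$ in $\mathcal O_\lambda[X]/(X^d)$ is the same as inverting $\lambda$. So $K'=\bigoplus_\lambda P_\lambda$ for the choice $R_\lambda=\mathcal O_\lambda[1/\lambda]$.

Suppose that $A$ is essentially Jordan gap free. For each $\lambda$, either $\lambda$ is a unit, so that $R_\lambda=\mathcal O_\lambda$, or there is no $\lambda$-Jordan gap. In both cases Lemma 4 applies. By (3), $C(K')$ is f.g., and by Lemma 5 so is $C(K)$.

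This proves Proposition 1, and completes the proof of the theorem. ∎
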